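# The complexity of the core with fractional endowments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study housing markets in which agents own fractions of houses and report only their rankings. The weak core of such a market is never empty, but the known proof is a fixed-point argument, and finding an algorithm was left open [YZ25]. We prove that computing a weak core allocation is PPAD-complete. Hardness holds when every agent owns one house or halves of two and finds at most three houses acceptable. It extends to the approximate core of matching markets with cardinal utilities. The upper bound produces an exact core allocation, even in piecewise-linear economies whose equilibria are irrational. We also locate the source of the difficulty: if agents compare bundles lexicographically, then a generalization of Top Trading Cycles finds a core allocation in polynomial time.

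## 1 Introduction

The housing market of [SS74] is the basic model of exchange without money. Each agent owns a house and ranks all the houses. One seeks a reallocation in the core, meaning that no group of agents would rather withdraw and trade among themselves. Gale's Top Trading Cycles algorithm (TTC) finds one in polynomial time.

Ownership is often fractional, as with time shares or chances in a lottery. [AS11] introduced housing markets with fractional endowments for such settings. As in random assignment [BM01], agents report rankings and compare bundles by stochastic dominance. [AS11] give an algorithm that is individually rational, efficient, and free of justified envy. [Azi15] shows that the first two properties are incompatible with weak strategyproofness. [YZ20] extend TTC to a family of individually rational, efficient, and fair trading algorithms.

These results do not recover the core property of TTC. [Bas18] proves that the core is non-empty when all agents have the same endowment. For arbitrary endowments, [YZ25] prove that the strong core can be empty, while the weak core always contains an allocation that treats identical agents equally. They also show that the weak core can conflict with the fairness guarantee of their earlier algorithms. Their existence proof takes a limit of equilibria with slack [MC92], and they ask for an algorithm that finds such an allocation from the rankings alone. Our first main result determines the complexity of this task.

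**Main Result 1** (Informal, see Theorems 1, 2 and 3). Finding a weak core allocation of a housing market with fractional endowments is PPAD-complete. This holds whether or not we also require efficiency and equal treatment of equals.

Thus a path-following algorithm finds the allocation that [YZ25] ask for, but no polynomial-time extension of TTC selects from the weak core unless every PPAD problem can be solved in polynomial time. Hardness sets in as early as it can. It holds with half-integral endowments and three acceptable houses per agent, whereas integral endowments or two acceptable houses make the problem easy.

The result also covers the cardinal matching markets of [HZ79] with endowments, where approximate core allocations [GTV24] and exact ones [BLXZ26] have been obtained from equilibrium concepts. Much is known about the complexity of equilibria. Approximating one is PPAD-hard, both in piecewise-linear exchange economies [CDDT09] and in matching markets [CCPY22], and the exact problems are FIXP-complete [GMVY17, LTY26]. These lower bounds do not apply to the core, which is a larger set and comes without prices. The known PPAD-completeness of the core of balanced games [KPR+13] allows arbitrary payoffs to be listed for each coalition, which a housing market does not.

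Our reduction recovers prices from an arbitrary core allocation by the core convergence argument of [DS63], in the quantitative form of [And78]. The closest precedent is [TV24], who recover prices from envy-free and efficient allocations in a replicated market. We face two further obstacles. An agent who holds only her favorite house joins no blocking coalition, so her wealth can leak to others. Moreover, a ranking does not in general determine what an agent buys at given prices. We build a market in which neither effect matters.

### 1.1 Trading in Several Currencies

The weak core asks more for individuals than for groups. An agent's bundle must stochastically dominate her endowment, while a group objects only if it can give each member a dominating bundle. It is natural to ask whether the difficulty comes from the exponentially many group constraints. Our second main result shows that these alone are easy to meet.

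Say that an agent *lexicographically* prefers one bundle to another if it contains more of the best house on which the two differ. This relation extends stochastic dominance, so it makes blocking easier for every group.

**Main Result 2** (Informal, see Theorem 4). A polynomial-time generalization of TTC finds an efficient allocation that treats equals equally and that no coalition, including a single agent, can improve upon lexicographically.

Lexicographic preferences have been studied for divisible goods without endowments [SV15], and [FLS+18] find core allocations for them when goods are indivisible and each has one owner. With shared ownership, we give up one-for-one trade. Each round of our algorithm prices some houses in a new currency, and a final round pays a dividend. Hierarchies of prices appear in [Flo01] and dividends in [AD86]. Our proof of stability adapts the argument of [BLXZ26] that multidimensional prices with dividends rule out blocking. The new point is that lexicographic demand lets us compute such prices from stationary distributions, as for Cobb–Douglas markets [Eav85], and one linear program.

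## 2 Preliminaries

A *market* has $n$ agents and $m$ houses. A *bundle* is an element of $\Delta=\{y\in\mathbb R^m_+:\sum_j y_j=1\}$. Agent $i$ has a strict ranking $\succ_i$ of the houses and a rational endowment $\omega_i\in\Delta$. House $j$ has supply $s_j=\sum_i\omega_{ij}>0$. We allow arbitrary supplies, as in [AS11]. The model of [YZ25] is the *unit-supply* case, in which every $s_j=1$. An *allocation* $x$ gives each agent a bundle $x_i$ with $\sum_i x_i=\sum_i\omega_i$. We write $z^+=\max\{z,0\}$.

Write $y_i\succeq_i^{\rm sd}x_i$ if
$$\sum_{j'\succeq_i j}y_{ij'}\ \ge\ \sum_{j'\succeq_i j}x_{ij'}\qquad\text{for every house } j.$$
Equivalently, $y_i$ arises from $x_i$ by moving mass to better houses. Write $y_i\succ_i^{\rm sd}x_i$ if also $y_i\ne x_i$. Write $y_i\succ_i^{\rm lex}x_i$ if the bundles differ and $y_i$ has more of the best house on which they differ. Note that $\succ_i^{\rm sd}$ implies $\succ_i^{\rm lex}$. An allocation $x$

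- is *individually rational* if $x_i\succeq_i^{\rm sd}\omega_i$ for all $i$;
- is *efficient* if no allocation $y\neq x$ has $y_i\succeq_i^{\rm sd}x_i$ for all $i$;
- *treats equals equally* if agents with the same ranking and endowment receive the same bundle.

A house is *acceptable* to an agent if she ranks it at least as high as the worst house in her endowment. An individually rational allocation gives her only acceptable houses.

A *redistribution* for a non-empty coalition $C$ is a family of bundles $(y_i)_{i\in C}$ with $\sum_{i\in C}y_i=\sum_{i\in C}\omega_i$.

**Definition 1** (Weak core [YZ25]). A coalition *blocks* $x$ if it has a redistribution with $y_i\succ_i^{\rm sd}x_i$ for every member. The *weak core* is the set of individually rational allocations that no coalition blocks.

**Definition 2** (Lexicographic core). The *lexicographic core* is the set of allocations $x$ for which no coalition has a redistribution with $y_i\succ_i^{\rm lex}x_i$ for every member.

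In a *cardinal* market, agent $i$ has utilities $u_i\in[0,1]^m$ in place of a ranking and values a bundle $y$ at $u_i\cdot y$. An allocation is in the *core* if no redistribution strictly raises the utility of every member of its coalition. It is in the *$\varepsilon$-core* if none raises every member's utility by at least $\varepsilon$.

We call a search problem PPAD-complete if it is equivalent to End-of-Line [Pap94] under polynomial-time search reductions. This does not assert that core membership of an arbitrary allocation can be tested efficiently.

## 3 The Complexity of the Weak Core

We begin with two easy cases.

Suppose that endowments are integral, and run TTC with ties between copies of a house broken arbitrarily. In any coalition, consider a member who leaves first. The owners of all houses she strictly prefers to her assignment have left before her, so the coalition cannot make her better off.

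Suppose instead that each agent has at most two acceptable houses. Find an individually rational and efficient allocation $x$ by linear programming. If $C$ blocks $x$ through $y$, then each $y_i-\omega_i$ moves positive mass from the second choice of $i$ to her first, and $x_i$ still contains some of her second choice. Adding a small multiple of these trades to $x$ contradicts efficiency.

Just beyond these cases, the problem is as hard as computing a two-player Nash equilibrium.

**Theorem 1.** *Finding a weak core allocation is PPAD-complete. So is finding one that is also efficient and treats equals equally.*

### 3.1 Core allocations encode fixed points

**Theorem 2.** *Each of the following problems is PPAD-hard.*

1. *Find a weak core allocation when endowments lie in $\{0,\frac12,1\}$, supplies are integers, and every agent has at most three acceptable houses.*
2. *Find an allocation in the $\frac1{3n^3}$-core of a cardinal market with endowments in $\{0,\frac12,1\}$, integer supplies, and four distinct utility values.*
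3. *Find a weak core allocation of a unit-supply market.*

The proof is in Section 6, and we describe the idea here. It is PPAD-hard to approximately solve $\xi_v=(1-(A\xi)_v)^+$ for a non-negative matrix $A$. Suppose for now that trade takes place at prices $p$, and that a reference house $h$ has price $1$.

For each variable $v$ we create houses $a_v$ and $b_v$, and we let $\xi_v=p_{a_v}-1$. A group of agents owns $11S$ units of $h$ and ranks $a_v\succ b_v\succ h$. Only $S$ units of $a_v$ exist. Individual rationality prevents the group from filling the rest of its demand with worthless houses, so it buys $10S$ units of $b_v$ whenever $p_{b_v}<1$. Its budget then gives
$$\xi_v=10(1-p_{b_v}).$$
Ten more units of $b_v$ go to buyers whose total income is $9+(A\xi)_v$. Hence $\xi_v=1-(A\xi)_v$. If this quantity is negative, the group keeps some of $h$ instead, and $\xi_v=0$.

To justify the use of prices, we make each agent's favorite house scarce relative to the number of agents like her. Then a constant fraction of them can always be made better off, which stops wealth from leaking. We achieve this scarcity with half-integral endowments by passing income along chains of houses with slowly increasing supply.

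### 3.2 Exact core allocations can be found in PPAD

The upper bound holds in a more general setting. In a *polyhedral economy*, agent $i$ has

- a rational polytope $X_i\subseteq\{y\in\mathbb R^m_+:\sum_jy_j\le1\}$ of possible bundles, given by inequalities;
- a rational endowment $\omega_i\in X_i$;
- a utility $u_i:X_i\to[0,1]$, given as a minimum of rational affine functions.

The bounds of $1$ are only a choice of units. Allocations, redistributions, and the core are defined as for cardinal markets, with $X_i$ in place of $\Delta$.

**Theorem 3.** *The following problem reduces in polynomial time to End-of-Line: given a polyhedral economy, find a rational, Pareto optimal core allocation that gives identical agents identical bundles.*

We prove this in Section 7. An equilibrium of such an economy may be irrational or may not exist. We therefore compute a very accurate approximate equilibrium with slack and round it. For each coalition, some linear inequality witnesses that it cannot block. We do not compute these inequalities, but we can bound their coefficients, and this is enough to preserve all of them while rounding.

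*Proof of Theorem 1.* Hardness is Theorem 2. For the upper bound, apply Theorem 3 with $X_i=\{y\in\Delta:y\succeq_i^{\rm sd}\omega_i\}$ and the linear utility that assigns $1-k/m$ to the $k$-th choice of $i$. The resulting allocation $x$ is individually rational and treats equals equally. Any $y_i\succ_i^{\rm sd}x_i$ lies in $X_i$ and has strictly larger utility, so $x$ is efficient and no coalition blocks it. ∎

Theorems 2 and 3 likewise show that finding a core allocation is PPAD-complete for cardinal markets and for polyhedral economies.

## 4 The Lexicographic Core

We introduce the algorithm with the market in Table 1.

| Agent | Ranking | Endowment of $(A,B,C)$ | Allocation |
|---|---|---|---|
| 1 | $A\succ B\succ C$ | $(1/2,\ 1/2,\ 0)$ | $(3/4,\ 0,\ 1/4)$ |
| 2 | $B\succ C\succ A$ | $(1/2,\ 0,\ 1/2)$ | $(0,\ 1,\ 0)$ |
| 3 | $A\succ B\succ C$ | $(0,\ 1/2,\ 1/2)$ | $(1/4,\ 0,\ 3/4)$ |

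*Table 1: A market cleared with two currencies.*

At prices $(2,1,0)$, the incomes are $3/2$, $1$, and $1/2$. If every agent spends her income on her favorite house, then $A$ and $B$ are exactly sold out. We now price $C$ in a second currency. Agent 2 owns half of $C$ but has no room for more housing, so her income must be passed on. A price of $4$ and a dividend of $1$ per agent complete the allocation.

Agent 1 lexicographically prefers her bundle to her endowment, but her bundle contains an unacceptable house. Individual rationality would force her to spend part of her income on $B$. This is the behavior that our reduction exploits.

In general, let $H$ be the set of remaining houses, initially all of them. Let $r_i$ be the unfilled capacity of agent $i$, initially $1$. Each round uses new prices $p$, which are zero outside $H$.

**Algorithm 1.** While $H\neq\varnothing$:

1. Let $f(i)$ be the favorite house of agent $i$ in $H$, even if $r_i=0$. Form the Markov chain on $H$ that moves from $j$ to $j'$ with probability $\sum_{i:f(i)=j'}\omega_{ij}/s_j$.
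2. For each recurrent class $D$ with stationary distribution $\pi$, consider the prices $p_j=\pi_j/s_j$ on $D$ and zero elsewhere. Call $D$ *balanced* if $p\cdot\omega_i\le r_ip_{f(i)}$ for all $i$.
3. If a balanced class exists, choose one, say $D$, with prices $p$. Give each agent with $f(i)\in D$ an amount $p\cdot\omega_i/p_{f(i)}$ of $f(i)$. Update the capacities and remove $D$ from $H$.
4. Otherwise, choose $p\in\mathbb R^H_+$ to maximize $\sum_jp_j$ subject to
$$s_jp_j\le\sum_{i:f(i)=j}\min\{r_ip_j,\ p\cdot\omega_i+1\}\qquad\text{for all }j\in H.\tag{1}$$
Give each agent an amount $\min\{r_i,(p\cdot\omega_i+1)/p_{f(i)}\}$ of $f(i)$, read as $r_i$ if $p_{f(i)}=0$. Then let all agents eat their favorite available houses at unit speed until they are full, as in [BM01], and stop.

**Theorem 4.** *Algorithm 1 runs in polynomial time. Its output lies in the lexicographic core, is efficient, and treats equals equally. On unit-supply markets with integral endowments it coincides with TTC.*

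In particular, no coalition blocks the output in the sense of Definition 1. The proof is in Section 8. Each balanced round forces a would-be blocking coalition to copy the algorithm's choices in that round. The dividend then makes any further improvement unaffordable.

## 5 Discussion

We have shown that the weak core with fractional endowments is PPAD-complete, and that it becomes tractable when individual rationality is understood lexicographically. Individual rationality and the absence of blocking coalitions can each be achieved efficiently. It is their combination that is hard.

Two questions remain. First, our reduction uses coalitions of polynomial size. Is it still hard to find an individually rational allocation that no coalition of constant size blocks? Second, the reduction relies on agents having different endowments. We do not know the complexity of the ordinal core from equal division studied by [Bas18].

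## 6 Proof of Theorem 2

We reduce from the following problem, whose hardness is proved in Appendix A.

**Lemma 5.** *Given a non-negative integer matrix $A\in\mathbb Z^{k\times k}$ with row sums at most $8$, it is PPAD-hard to find $\xi\in\mathbb Q^k$ such that*
$$\big|\xi_v-(1-(A\xi)_v)^+\big|\le\tfrac1{20}\qquad\text{for all }v\in[k].\tag{2}$$

### 6.1 The market

Let $S=1+\max_u\sum_vA_{vu}$, $\Gamma=20Sk$, and $R=2\Gamma$. The *main* houses are $d$, $h$, and $a_v,b_v$ for $v\in[k]$. We join them by directed *pipes*, allowing parallel ones.

- Nine pipes enter each $b_v$. For each $u$, $A_{vu}$ of them come from $a_u$, and the rest come from $h$.
- From each $a_u$, $S-\sum_vA_{vu}\ge1$ pipes lead to $h$. Thus exactly $S$ pipes leave $a_u$.
- From each $b_v$, $10S+10$ pipes lead to $h$.

A pipe from $g_0$ to $g_{R+1}$ has its own *private* houses $g_1,\dots,g_R$. This fixes the number $m$ of houses, and $m\ge R+4\ge44$. Put $N=10^6m^4$.

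The agents form the classes in Table 2. Each class ranks the unlisted houses last, in a fixed order.

| Class | Number of agents | Endowment | Acceptable houses |
|---|---|---|---|
| Stage $\ell$ of a pipe, $0\le\ell\le R$ | $(\ell+2)N$ | $\frac12g_\ell+\frac12d$ | $g_{\ell+1}\succ d\succ g_\ell$ |
| Gate $v\in[k]$ | $11SN$ | $h$ | $a_v\succ b_v\succ h$ |
| Sink for a house $g\ne d$ | $3s_g$ | $d$ | $g\succ d$ |

*Table 2: The agents of the reduction.*

Sinks own only $d$, so the first two rows determine the other supplies:
$$s_{a_v}=SN,\qquad s_{b_v}=(10S+10)N\le\Gamma N,\qquad s_h\le(11S+9)kN\le\Gamma N,$$
and $s_{g_\ell}=(\ell+2)N/2$ for a private house. All supplies, including $s_d$, are integers because $N$ is even. The number $n$ of agents is polynomial in $k$.

Since $(\ell+3)/2\le\frac34(\ell+2)$ and $\Gamma\le\frac34(R+2)$, the market has the following property.

**Scarcity.** For each stage and each gate, the supply of its favorite house is at most $3/4$ of its number of agents.

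Call an allocation $x$ *nearly stable* if

- the total mass of houses held by agents who find them unacceptable is at most $1$; and
- no coalition has a redistribution in which every member $i$ gets a bundle $y_i\succeq_i^{\rm sd}x_i$ with at least $1/n^2$ more of her favorite house.

Every weak core allocation is nearly stable.

For the cardinal problem, put $\eta=1/(3n)$ and $\varepsilon=\eta/n^2$. Give each agent utilities $1,1-\eta,1-2\eta$ for her acceptable houses, in order, and $0$ for the others. A redistribution as in the second condition raises every member's utility by at least $\varepsilon$. In the $\varepsilon$-core, each agent also has utility at least $1-2\eta-\varepsilon\ge1-1/n$, so her unacceptable mass is at most $1/n$. Hence every allocation in the $\varepsilon$-core is nearly stable too.

For parts 1 and 2, it therefore suffices to compute a solution of (2) from a nearly stable allocation $x$. Part 3 follows from part 1 by the padding argument in Appendix B.

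### 6.2 Recovering prices

Let $c_i(p)$ be the least cost of a bundle that weakly dominates $x_i$:
$$c_i(p)=\min\{p\cdot y:y\in\Delta,\ y\succeq_i^{\rm sd}x_i\}=\sum_jx_{ij}\min_{j'\succeq_ij}p_{j'}.$$

**Lemma 6.** *One can compute in polynomial time a vector $p\ge0$ with $p_d=0$, $\sum_jp_j=1$, and*
$$\sum_i\big(p\cdot\omega_i-c_i(p)\big)^+\le E:=6m.\tag{3}$$

*Proof.* By the formula for $c_i$, these conditions can be written as a linear program of polynomial size. We show that it is feasible.

Let $U$ be the set of stage and gate agents who hold at most $1-1/n$ of their favorite house. For $i\in U$, let
$$Z_i=\{0\}\cup\{y-\omega_i:y\in\Delta,\ y\succeq_i^{\rm sd}x_i\}.$$
We delete the coordinate $d$ and regard $Z_i$ as a subset of $\mathbb R^{m-1}$. We claim that $Z=\sum_{i\in U}\operatorname{conv}Z_i$ contains no point whose coordinates are all at most $-(m+2)$.

Suppose that $z$ is such a point. By the Shapley–Folkman lemma [Sta69], $z=\sum_iz_i$ with $z_i\in\operatorname{conv}Z_i$ for all $i$ and $z_i\in Z_i$ for all but at most $m-1$ indices. Let $C$ consist of the agents with $z_i\in Z_i\setminus\{0\}$, and let $y_i$ be the corresponding bundles. Every coordinate of every $z_i$ is at least $-1$. Hence these bundles leave at least $3$ units of each house $g\ne d$ in the endowment of $C$ unused.

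Replace each $y_i$ by $(1-1/n)y_i$ plus $1/n$ units of the favorite house of $i$. The new bundle dominates $x_i$. Because $i\in U$, it has at least $1/n^2$ more of that house than $x_i$. The unused amount of each $g\neq d$ is now some $L_g\in[2,s_g]$.

At most $2s_g$ agents hold more than half a unit of $g$. We can therefore choose $\lceil L_g\rceil\le s_g$ agents from the sink for $g$ who each hold at most half a unit. Add them to the coalition. Give each of them $L_g/\lceil L_g\rceil\ge2/3$ of $g$, and fill the rest of her bundle with $d$. This dominates her current bundle and adds at least $1/6$ of her favorite house.

The enlarged coalition uses exactly its endowment of each $g\ne d$. All bundles have mass one, so the same holds for $d$. This contradicts near stability and proves the claim.

Separating $Z$ from $\{z:z\le-(m+2)\mathbf 1\}$ gives $p\ge0$ with $\sum_jp_j=1$ and $p\cdot z\ge-(m+2)$ on $Z$. Set $p_d=0$. Minimizing over each $Z_i$ separately gives
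$$\sum_{i\in U}\big(p\cdot\omega_i-c_i(p)\big)^+\le m+2.$$

It remains to account for the agents outside $U$. Sink agents contribute zero to (3). Consider a stage or gate with favorite house $g$. By scarcity, the fraction of its agents outside $U$ is at most $\frac34/(1-\frac1n)\le\frac45$. If $i\notin U$ and $i'\in U$ belong to this class, then
$$c_i(p)\ge(1-\tfrac1n)p_g\ge c_{i'}(p)-\tfrac1n.$$
So the term of $i$ in (3) exceeds the smallest term of a classmate in $U$ by at most $1/n$. The whole sum is at most $5(m+2)+1\le6m$. ∎

### 6.3 Pipes preserve income

Fix $p$ as in Lemma 6. Since $p\cdot x_i\ge c_i(p)$ and $\sum_ip\cdot x_i=\sum_ip\cdot\omega_i$, we have
$$\sum_i\big(p\cdot x_i-c_i(p)\big)\le E,\qquad\sum_i|p\cdot x_i-p\cdot\omega_i|\le2E.\tag{4}$$

The *value* of a holding $x_{ij}$ is $p_jx_{ij}$. Call the holding *stray* in any of the following cases.

- House $j$ is unacceptable to $i$. These holdings have total value at most $1$.
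- Agent $i$ belongs to a sink. Sinks have no income, so by (4) these holdings have total value at most $2E$.
- Agent $i$ belongs to stage $\ell$ and $j=g_\ell$. She prefers the free house $d$, so the value is at most $p\cdot x_i-c_i(p)$. The total is at most $E$.

Thus all stray holdings together have value at most $4E$.

**Lemma 7.** *In every pipe, the value of the last stage's holdings of $g_{R+1}$ is within $60m^2$ of $Np_{g_0}$. Moreover, $p_h\ge1/m^2$.*

*Proof.* Let $I_\ell=(\ell+2)Np_{g_\ell}/2$ be the income of stage $\ell$, and let $V_\ell$ be the value of its holdings of $g_{\ell+1}$. Its other holdings are free or stray, so (4) gives $|V_\ell-I_\ell|\le6E$.

For $\ell<R$, the whole supply of $g_{\ell+1}$ has value $I_{\ell+1}$. Every holding of this house outside stage $\ell$ is stray, so $|I_{\ell+1}-V_\ell|\le4E$. It follows that $I_1,\dots,I_R$ and $V_R$ are all within $10(R+1)E\le60m^2$ of $I_0=Np_{g_0}$.

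Put $\delta_0=60m^2/N$. Each $a_v$ and $b_v$ is the source of a pipe into $h$, for which $V_R\le s_hp_h\le\Gamma Np_h$. So every main house has price at most $\Gamma p_h+\delta_0$. A private house has price $p_{g_\ell}\le I_\ell/N\le\Gamma p_h+2\delta_0$. Some house has price at least $1/m$, while $2\delta_0\le1/(2m)$ and $\Gamma\le m/2$. Hence $p_h\ge1/m^2$. ∎

### 6.4 Gates solve the system

Rescale the prices so that $p_h=1$, and put $\delta=10^{-4}$. By Lemma 7, an error of at most $60m^2$ before rescaling is now at most $60m^4\le\delta N$. This covers each error bound in (3), (4), and Section 6.3. Define $\xi_v=p_{a_v}-1$. The next lemma completes the proof of Theorem 2.

**Lemma 8.** *The vector $\xi$ satisfies (2).*

*Proof.* Fix $v$ and write $q=p_{b_v}$. Let gate $v$ hold $\alpha N$ units of $a_v$, $\beta N$ of $b_v$, $\gamma N$ of $h$, and $\nu N$ of other houses. Then
$$\alpha+\beta+\gamma+\nu=11S,\qquad\alpha\le S,\qquad\nu\le1/N\le\delta.$$

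Each gate agent has income $1$ and $c_i(p)\le p_{a_v}$, so (3) gives $\xi_v\ge-\delta$. All holdings of $a_v$ outside the gate are stray, so $(1+\xi_v)(S-\alpha)\le\delta$. Therefore $S-\alpha\le2\delta$ and $|\xi_v|(S-\alpha)\le\delta$. In particular,
$$|\beta-(10S-\gamma)|\le2\delta.\tag{5}$$

By (4) and the bound on stray holdings, $|(1+\xi_v)\alpha+q\beta+\gamma-11S|\le\delta$. Substituting $11S=\alpha+\beta+\gamma+\nu$ and using the bounds above gives
$$|S\xi_v-(1-q)\beta|\le3\delta.\tag{6}$$

Gate agents prefer $b_v$ to $h$, so the first inequality in (4) gives
$$\gamma(1-q)\le\delta.\tag{7}$$

Finally, every holding of $b_v$ outside the gate is stray or belongs to the last stage of one of the nine incoming pipes. The prices of their sources sum to $9+(A\xi)_v$. By Lemma 7,
$$\big|q(10S+10-\beta)-9-(A\xi)_v\big|\le10\delta.\tag{8}$$

Suppose first that $q>1$. Then (6) gives $\xi_v\le3\delta$, so $|\xi_v|\le3\delta$. By (5), $q(10S+10-\beta)\ge10-2\delta$, and (8) gives $(1-(A\xi)_v)^+\le12\delta$. Thus (2) holds.

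Now suppose that $q\le1$. Let $X=10(1-q)$ and $Y=q\gamma$, which are both non-negative. From (5), (6), and (7), we get $|\xi_v-X|\le6\delta$. From (5) and (8), we get
$$\big|X-Y-(1-(A\xi)_v)\big|\le12\delta.$$
By (7), $XY\le10\delta$, so $\min\{X,Y\}\le\sqrt{10\delta}$. Since $X=(X-Y)^++\min\{X,Y\}$,
$$\big|\xi_v-(1-(A\xi)_v)^+\big|\le18\delta+\sqrt{10\delta}<\tfrac1{20}.\qquad∎$$

## 7 Proof of Theorem 3

We use two published results.

- **Approximate fixed points** [EY10]. Consider a class of maps $F$ from a cube to itself that can be evaluated at rational points in polynomial time. Suppose that the class is polynomially continuous: agreement of two inputs to a number of bits polynomial in $b$ and the instance size forces agreement of the outputs to $b$ bits. Then finding $p$ with $\|F(p)-p\|_\infty\le\varepsilon$, for $\varepsilon>0$ given in binary, is in PPAD.
- **Simultaneous approximation** [LLL82]. Given $w\in\mathbb Q^K$ and a rational $\theta\in(0,1)$, one can find in polynomial time an integer $1\le q\le2^{K^2}\theta^{-K}$ and a vector $v\in\mathbb Z^K$ with $\|qw-v\|_\infty\le\theta$.

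The use of simultaneous approximation to preserve all inequalities with small coefficients is due to [FT87]. The price-dependent slack below follows [Ber76, MC92].

**Parameters.** For a coalition $C$, let $V_C$ be the set of $t\in\mathbb R^n$ such that some redistribution for $C$ has $u_i(y_i)\ge t_i$ for all $i\in C$. Then $t$ lies in the interior of $V_C$ exactly when these inequalities can all be made strict. Let $W$ be the polyhedron of pairs $(x,t)$ such that $x$ is an allocation, $t_i\le u_i(x_i)$ for all $i$, and $t_i=t_{i'}$ for identical agents.

Each $V_C$ is a projection of a polyhedron whose description has size polynomial in the input. Vertex and facet complexity are polynomially related [Sch86, Theorem 10.2]. So we can compute an integer $B$ of polynomial bit length such that every $V_C$ is defined by inequalities $a\cdot t\le b$ with $a,b$ integral and $0<\|a\|_1\le B$. Enlarge $B$ so that the constraints of $W$ also have $\|a\|_1\le B$ after clearing denominators. Set
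$$K=nm+n,\qquad Q=2^{K^2}(4B)^K,\qquad\varepsilon=\frac1{12(n+m)BQ}.$$

**An approximate equilibrium.** For $p\in[-1,1]^m$, let $\sigma(p)=1-\|p\|_\infty$. Let $x_i(p)$ be the unique maximizer over $X_i$ of
$$\varphi_i(y,p)=u_i(y)-\varepsilon\|y\|_2^2-\varepsilon^{-1}\big(p\cdot(y-\omega_i)-\sigma(p)\big)^+.$$
This is a convex quadratic program, so $x_i(p)$ is rational and computable in polynomial time for rational $p$ [KTK80]. Changing $p$ to $p'$ changes $\varphi_i$ by at most $3\|p-p'\|_\infty/\varepsilon$. Strong concavity then gives
$$\|x_i(p)-x_i(p')\|_2^2\le6\|p-p'\|_\infty/\varepsilon^2.$$

Let $z(p)=\sum_i(x_i(p)-\omega_i)$, and let $F(p)$ be $p+z(p)$ with each coordinate truncated to $[-1,1]$. This map meets the conditions of [EY10]. One call to End-of-Line therefore yields $p$ with $\|F(p)-p\|_\infty\le\varepsilon$. Write $x_i=x_i(p)$, $z=z(p)$, and $t_i=u_i(x_i)+\varepsilon$.

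Any $y\in X_i$ with $p\cdot y\le p\cdot\omega_i$ satisfies
$$u_i(y)-\varepsilon\le\varphi_i(y,p)\le\varphi_i(x_i,p)\le u_i(x_i).$$
So a bundle with utility above $t_i$ costs more than $\omega_i$. No redistribution gives such a bundle to every member. Hence $t$ is not in the interior of any $V_C$, and each $V_C$ has a defining inequality $(a_C,b_C)$ with
$$a_C\cdot t\ge b_C.\tag{9}$$

We next bound $z$. Comparing $x_i$ with $\omega_i$ in $\varphi_i$ gives $p\cdot(x_i-\omega_i)\le\sigma(p)+2\varepsilon$. Let $J=\{j:|z_j|>\varepsilon\}$. For $j\in J$ the truncation must be active, so $p_j$ has the sign of $z_j$ and $|p_j|\ge1-\varepsilon$. If $J\ne\varnothing$, then $\sigma(p)\le\varepsilon$ and
$$(1-\varepsilon)\sum_{j\in J}|z_j|-m\varepsilon\ \le\ p\cdot z\ \le\ 3n\varepsilon.$$
Whether or not $J$ is empty, $\|z\|_\infty\le6(n+m)\varepsilon$.

Thus $w=(x,t)$ can violate only the market-clearing and utility constraints of $W$, each by at most $6(n+m)\varepsilon$. Each of these has a coefficient of absolute value $1$, so clearing denominators multiplies it by at most $B$. In integral form, every violation is at most $1/(2Q)$.

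**Rounding.** Apply simultaneous approximation to $w$ with $\theta=1/(4B)$, obtaining $q\le Q$ and $v$. Suppose that $a,b$ are integral, $\|a\|_1\le B$, and $a\cdot w\le b+1/(2Q)$. Then $a\cdot v\le qb+\frac12+\frac14$, and integrality gives $a\cdot(v/q)\le b$.

Apply this to the constraints of $W$ and to (9) multiplied by $-1$. It shows that $(x',t')=v/q$ lies in $W$ and that $t'$ is not in the interior of any $V_C$. Every allocation that gives each agent $i$ utility at least $t'_i$ is therefore in the core, and $x'$ is one such allocation.

Among these allocations, maximize the sum of utilities by linear programming. Then average the bundles within each class of identical agents. Utilities are concave and $t'$ is constant on each class, so the result is still feasible and optimal for this program. It is thus a Pareto optimal core allocation that gives identical agents identical bundles. ∎

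## 8 Proof of Theorem 4

**Lemma 9.** *Algorithm 1 returns an allocation in polynomial time.*

*Proof.* In step 3, stationarity says that $s_jp_j=\sum_{i:f(i)=j}p\cdot\omega_i$ for $j\in D$. So the houses in $D$ are exactly exhausted. Balance ensures that no capacity is exceeded.

We show that the program in step 4 is bounded. Its feasible set is a polyhedron containing $0$. If it were unbounded, it would contain a ray $\{\lambda q:\lambda\ge0\}$ with $q\ge0$ and $q\ne0$. Dividing (1) by $\lambda$ and letting $\lambda\to\infty$ gives
$$s_jq_j\le\sum_{i:f(i)=j}\min\{r_iq_j,\ q\cdot\omega_i\}\qquad\text{for all }j\in H.$$
The left sides sum to $\sum_iq\cdot\omega_i$. Hence $q\cdot\omega_i\le r_iq_{f(i)}$ for all $i$, and $s_jq_j=\sum_{i:f(i)=j}q\cdot\omega_i$ for all $j$.

The second statement says that $(s_jq_j)_j$ is a stationary measure. So for some recurrent class $D$, the restriction $q^D$ of $q$ to $D$ is a positive multiple of the prices of $D$. If $f(i)\in D$, then $q^D\cdot\omega_i\le q\cdot\omega_i\le r_iq^D_{f(i)}$. If $f(i)\notin D$, then $i$ owns no house in $D$ because $D$ is closed, and $q^D\cdot\omega_i=0$. Thus $D$ is balanced, a contradiction.

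Let $p$ be optimal and let $j\in H$. Increasing $p_j$ by $\eta>0$ preserves the other constraints, so it must violate the constraint for $j$:
$$s_j>\sum_{i:f(i)=j}\min\Big\{r_i,\ \frac{p\cdot\omega_i+\eta\omega_{ij}+1}{p_j+\eta}\Big\}.$$
Letting $\eta\to0$ shows that step 4 hands out at most $s_j$ units of $j$ before eating begins. Total unfilled capacity always equals total unallocated supply, so eating completes the allocation.

There are at most $m$ rounds. The amounts in step 3 are obtained from linear systems whose coefficients depend only on $\omega$ and $f$, not on the capacities. They have polynomial bit length, and each capacity is $1$ minus a sum of at most $m$ of them. Step 4 occurs at most once, and (1) becomes a linear program after adding a variable for each minimum. Eating has at most $n+m$ events, each of which multiplies the common denominator by at most $n$. ∎

**Lemma 10.** *The output $x$ lies in the lexicographic core.*

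*Proof.* Suppose that $C$ has a redistribution with $y_i\succ_i^{\rm lex}x_i$ for all $i\in C$. We show by induction over the rounds that $y_i$ and $x_i$ agree on all removed houses, for every $i\in C$. Assume that this holds at the start of a round. Every house that $i$ prefers to $f(i)$ has been removed, so $y_{i,f(i)}\ge x_{i,f(i)}$.

If the round uses step 3, then
$$p\cdot y_i\ \ge\ p_{f(i)}y_{i,f(i)}\ \ge\ p_{f(i)}x_{i,f(i)}\ =\ p\cdot\omega_i.$$
The last equality also holds when $f(i)\notin D$, since both sides are then zero. Summing over $C$ forces equality throughout. So $y_i$ contains no house of $D$ other than $f(i)$, and it agrees with $x_i$ on $f(i)$ if $f(i)\in D$. This completes the inductive step.

If step 4 is never reached, we conclude that $y_i=x_i$, a contradiction. Otherwise, consider $i\in C$ at step 4. If she is given $r_i$ units of $f(i)$, then $y_i\ge x_i$ in every coordinate, and again $y_i=x_i$. So she is given $(p\cdot\omega_i+1)/p_{f(i)}$ units, and $p\cdot y_i\ge p\cdot\omega_i+1$. Summing over $C$ contradicts the definition of a redistribution. ∎

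It remains to check the other claims of Theorem 4. Let $\tau_j$ be the time at which house $j$ is exhausted, where the rounds occur at times $1,2,\dots$ and eating follows the last round. If $x_{ij}>0$ and $j'\succ_ij$, then $\tau_{j'}<\tau_j$. Hence $y_i\succ_i^{\rm sd}x_i$ implies $\tau\cdot y_i<\tau\cdot x_i$. The sum $\sum_i\tau\cdot y_i$ is the same for every allocation $y$, so $x$ is efficient.

Identical agents are treated identically at every step. Finally, in a unit-supply market with integral endowments, the owners of the remaining houses are inductively the agents with $r_i=1$. The recurrent classes are then the top trading cycles. Each has uniform prices and is balanced, so step 3 executes a cycle of TTC. ∎

## References

- [AD86] R. J. Aumann and J. H. Drèze. Values of markets with satiation or fixed prices. *Econometrica*, 1986.
- [And78] R. M. Anderson. An elementary core equivalence theorem. *Econometrica*, 1978.
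- [AS11] S. Athanassoglou and J. Sethuraman. House allocation with fractional endowments. *International Journal of Game Theory*, 2011.
- [Azi15] H. Aziz. An impossibility result for housing markets with fractional endowments. arXiv:1509.03915.
- [Bas18] C. Basteck. Fair solutions to the random assignment problem. *Journal of Mathematical Economics*, 2018.
- [Ber76] T. C. Bergstrom. How to discard 'free disposability' – at no cost. *Journal of Mathematical Economics*, 1976.
- [BLXZ26] M. Braverman, J. Liu, E. Xue, and C. Zhou. Stronger core results with multidimensional prices. arXiv preprint, 2026.
- [BM01] A. Bogomolnaia and H. Moulin. A new solution to the random assignment problem. *Journal of Economic Theory*, 2001.
- [CCPY22] T. Chen, X. Chen, B. Peng, and M. Yannakakis. Computational hardness of the Hylland–Zeckhauser scheme. *SODA*, 2022.
- [CDDT09] X. Chen, D. Dai, Y. Du, and S.-H. Teng. Settling the complexity of Arrow–Debreu equilibria in markets with additively separable utilities. *FOCS*, 2009.
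- [DFHM22] A. Deligkas, J. Fearnley, A. Hollender, and T. Melissourgos. Pure-Circuit: Strong inapproximability for PPAD. *FOCS*, 2022.
- [DS63] G. Debreu and H. Scarf. A limit theorem on the core of an economy. *International Economic Review*, 1963.
- [Eav85] B. C. Eaves. Finite solution of pure trade markets with Cobb–Douglas utilities. In *Economic Equilibrium: Model Formulation and Solution*, 1985.
- [EY10] K. Etessami and M. Yannakakis. On the complexity of Nash equilibria and other fixed points. *SIAM Journal on Computing*, 2010.
- [Flo01] M. Florig. Hierarchic competitive equilibria. *Journal of Mathematical Economics*, 2001.
- [FLS+18] E. Fujita, J. Lesca, A. Sonoda, T. Todo, and M. Yokoo. A complexity approach for core-selecting exchange under conditionally lexicographic preferences. *Journal of Artificial Intelligence Research*, 2018.
- [FT87] A. Frank and É. Tardos. An application of simultaneous Diophantine approximation in combinatorial optimization. *Combinatorica*, 1987.
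- [GMVY17] J. Garg, R. Mehta, V. V. Vazirani, and S. Yazdanbod. Settling the complexity of Leontief and PLC exchange markets under exact and approximate equilibria. *STOC*, 2017.
- [GTV24] J. Garg, T. Tröbst, and V. V. Vazirani. One-sided matching markets with endowments: Equilibria and algorithms. *Autonomous Agents and Multi-Agent Systems*, 2024.
- [HZ79] A. Hylland and R. Zeckhauser. The efficient allocation of individuals to positions. *Journal of Political Economy*, 1979.
- [KPR+13] S. Kintali, L. J. Poplawski, R. Rajaraman, R. Sundaram, and S.-H. Teng. Reducibility among fractional stability problems. *SIAM Journal on Computing*, 2013.
- [KTK80] M. K. Kozlov, S. P. Tarasov, and L. G. Khachiyan. The polynomial solvability of convex quadratic programming. *USSR Computational Mathematics and Mathematical Physics*, 1980.
- [LLL82] A. K. Lenstra, H. W. Lenstra, and L. Lovász. Factoring polynomials with rational coefficients. *Mathematische Annalen*, 1982.
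- [LTY26] Z. Liu, Y. Tao, and Y. Yan. Settling the complexity of Hylland–Zeckhauser equilibria. arXiv:2606.06317.
- [MC92] A. Mas-Colell. Equilibrium theory with possibly satiated preferences. In *Equilibrium and Dynamics*, 1992.
- [Pap94] C. H. Papadimitriou. On the complexity of the parity argument and other inefficient proofs of existence. *Journal of Computer and System Sciences*, 1994.
- [Sch86] A. Schrijver. *Theory of Linear and Integer Programming*. Wiley, 1986.
- [SS74] L. Shapley and H. Scarf. On cores and indivisibility. *Journal of Mathematical Economics*, 1974.
- [Sta69] R. M. Starr. Quasi-equilibria in markets with non-convex preferences. *Econometrica*, 1969.
- [SV15] L. J. Schulman and V. V. Vazirani. Allocation of divisible goods under lexicographic preferences. *FSTTCS*, 2015.
- [TV24] T. Tröbst and V. V. Vazirani. Cardinal-utility matching markets: The quest for envy-freeness, Pareto-optimality, and efficient computability. *EC*, 2024.
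- [YZ20] J. Yu and J. Zhang. Efficient and fair trading mechanisms for resource exchange in market design. arXiv:2005.06878.
- [YZ25] J. Yu and J. Zhang. The core in the housing market model with fractional endowments. arXiv:2508.11151.

## A Hardness: Proof of Lemma 5

We reduce from Pure-Circuit, which is PPAD-complete [DFHM22]. An instance is a set of nodes, each of which is the output of exactly one gate. A solution labels the nodes with $0$, $1$, or $\bot$ subject to two kinds of gates.

- **NOR**, with inputs $u,v$ and output $w$. If both inputs are $0$, the output is $1$. If either input is $1$, the output is $0$.
- **PURIFY**, with input $u$ and outputs $v,w$. At least one output is in $\{0,1\}$. If the input is in $\{0,1\}$, both outputs equal it.

Create a variable for each node and put $\epsilon=1/20$. Given a solution of (2), label a node $0$ if its variable is at most $\epsilon$, $1$ if it is at least $3/4$, and $\bot$ otherwise. Note that (2) makes every variable at least $-\epsilon$.

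For a NOR gate, define row $w$ of $A$ by $(A\xi)_w=2\xi_u+2\xi_v$. If both inputs have label $0$, then $\xi_w\ge1-5\epsilon=3/4$. If either has label $1$, then $(A\xi)_w\ge3/2-2\epsilon\ge1$, so $\xi_w\le\epsilon$.

For a PURIFY gate, add variables $v'$ and $w'$ and set
$$(A\xi)_{v'}=2\xi_u,\qquad(A\xi)_v=2\xi_{v'},\qquad(A\xi)_{w'}=8\xi_u,\qquad(A\xi)_w=2\xi_{w'}.$$
An output has label $0$ if its primed variable is at least $1/2$, and label $1$ if its primed variable is at most $\epsilon$. Therefore $v$ has label $0$ when $\xi_u\le1/8$ and label $1$ when $\xi_u\ge3/4$. Likewise, $w$ has label $0$ when $\xi_u\le\epsilon$ and label $1$ when $\xi_u\ge1/8$. These four implications give both conditions of the gate. Every row of $A$ has sum at most $8$. ∎

## B Hardness: Unit Supply

Given any market, we construct a unit-supply market with $n+m$ agents and $n+m$ houses.

Each old agent $i$ keeps her ranking of the old houses and owns $\omega_i/n$ of them. For each old house $j$, add a *keeper* who owns $1-s_j/n$ of $j$ and ranks it first. Add $n$ new houses, which all agents rank below the old houses and in the same order. An agent who owns total mass $\mu$ of old houses also owns $(1-\mu)/n$ of each new house. Every endowment now has mass one, and every house has supply one.

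Consider a weak core allocation of the new market. For $0\le t\le n$, the old houses together with the best $t$ new houses form an initial segment of every ranking. By individual rationality, each agent holds at least her endowed mass of this segment. The total mass is fixed, so she holds exactly that much. Thus nobody's holdings of new houses change, and every keeper retains her endowment.

It follows that the old agents hold amounts $x_i/n$ of the old houses, where $x$ is an individually rational allocation of the original market. Suppose that a coalition blocks $x$ through $y$. Then the same coalition blocks in the new market, with each member taking $y_i/n$ and keeping her new houses. Hence $x$ lies in the weak core of the original market. This proves part 3 of Theorem 2. ∎
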